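# Algebraic approximation of holomorphic maps by nonsingular subvarieties and on arbitrary domains

Claude

*Autonomous unpublished manuscript*

**A.M.S. Classification:** 32E30, 32H02, 14M07

**Table of contents**

1. Introduction
2. Stein manifolds as zero sets over bundles of tangent planes
3. Transversality and nonsingular approximations
4. Nash algebraic approximation without convexity
5. Sharpness of the bounds and of the hypotheses

References

## 1. Introduction

Demailly, Lempert and Shiffman [DLS94, Theorem 1.1] proved that a holomorphic map from a Runge domain in an affine variety to a quasi-projective manifold can be approximated, on relatively compact domains, by Nash algebraic maps. Lempert [Le95] allowed the target to be singular, and Bilski and Parusiński [BP14] gave a geometric proof of his theorem. These results have two limitations. They give no control of the singularities of the algebraic variety that contains the approximating image, and they require the source to be holomorphically convex in an affine variety. We remove both limitations in this paper.

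Varieties are complex, separated, reduced and irreducible, and domains are connected open sets. A holomorphic map $f:\Omega\to X$ from a domain in a variety $S$ to a variety $X$ is *Nash algebraic* if its graph lies in an algebraic subset of $S\times X$ of dimension $\dim S$. We use freely the standard fact that this property is preserved by composition and by restriction to subvarieties.

**Theorem 1.1.** *Let $\Omega$ be a Stein domain in a quasi-projective manifold $S$ of dimension $n\ge1$, and let $f:\Omega\to X$ be a holomorphic map into a projective manifold of dimension $N>n$. For every domain $\Omega_0\Subset\Omega$ there are Nash algebraic maps $f_\nu:\Omega_0\to X$ converging uniformly to $f$, and $n$-dimensional algebraic subvarieties $A_\nu\subset X$ containing $f_\nu(\Omega_0)$, with the following properties.*

(i) *If $N\ge 2n+1$, then $A_\nu$ is nonsingular and $f_\nu$ embeds $\Omega_0$ as an open subset of $A_\nu$.*

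(ii) *If $N=2n$, then $f_\nu$ is an immersion, and $A_\nu$ is the image of an immersion of a projective manifold whose only multiple points are finitely many transverse double points.*

(iii) *In all cases $\dim\operatorname{Sing}A_\nu\le 2n-N$, and the Zariski closure of the graph of $f_\nu$ in $S\times X$ is nonsingular.*

*Moreover, let $m\geq1$ and let $I\subset\Omega_0$ be a finite set on which $f$ is injective and at whose points $df$ is injective. Then the $f_\nu$ can be chosen to have the same $m$-jets as $f$ on $I$.*

Parts (i) and (ii) answer affirmatively the two questions of [DLS94, Problem 3.5], where $S$ is affine and $\Omega$ is Runge. We know of no earlier answer. The bound $2n-N$ is optimal for every pair $n<N\le 2n$ (Proposition 5.1). The analogous problem for real submanifolds goes back to Nash [Nh52]; see [Ban26] for its present state.

As a first application, we can discard the singular subvarieties in [DLS94, Corollaries 1.3 and 1.5]. Recall that the Eisenman metric $E^p_Z(v)$ of a decomposable $p$-vector $v$ is the infimum of the $\lambda>0$ for which some holomorphic map from the unit ball $B^p$ to $Z$ sends $\lambda\,\partial_1\wedge\dots\wedge\partial_p|_0$ to $v$. For $p=1$ this is the Kobayashi–Royden pseudometric.

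**Corollary 1.2.** *Let $Z$ be a quasi-projective manifold with $\dim Z>2p$. For every decomposable $p$-vector $v\neq0$ we have $E^p_Z(v)=\inf_Y E^p_Y(v)$, where $Y$ runs over the nonsingular closed $p$-dimensional algebraic subvarieties of $Z$ tangent to $v$.*

*Proof (assuming Theorem 1.1).* Clearly $E_Z^p\le E_Y^p$. Let $f:B^p\to Z$ and $\lambda$ be as in the definition, so that $df$ is injective at $0$. Apply Theorem 1.1 to a smooth completion of $Z$, with $\Omega_0=(1-\varepsilon)B^p$, $I=\{0\}$ and $m=1$. For large $\nu$ the map $f_\nu$ takes values in $Y=A_\nu\cap Z$, whence $E^p_Y(v)\le\lambda(1-\varepsilon)^{-p}$. ∎

Theorem 1.1 follows from a transversality theorem that holds in all dimensions. For $k\ge1$, let $J^k_n(X)$ be the manifold of $k$-jets of holomorphic germs $(\mathbb C^n,0)\to X$. The *centre* of a jet is the image of $0$. A *$k$-frame* of an $n$-dimensional manifold $Z$ is the $k$-jet of a locally biholomorphic germ $(\mathbb C^n,0)\to Z$.

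Let $W$ be a complex submanifold, not necessarily closed, of $J^k_n(X)^r$. We say that $F:Z\to X$ is *transverse to $W$* if the map
$$(\varphi_1,\dots,\varphi_r)\longmapsto(F\circ\varphi_1,\dots,F\circ\varphi_r),$$
defined on the $r$-tuples of $k$-frames with distinct centres, is transverse to $W$. When $W$ is invariant under changes of coordinates in $\mathbb C^n$, as the Thom–Boardman strata are, this is the usual multijet transversality.

**Theorem 1.3.** *Let $f:M\to X$ be a holomorphic map from a connected Stein manifold of dimension $n\geq1$ to a projective manifold. Fix a domain $M_0\Subset M$, a finite set $I\subset M_0$, an integer $m\ge1$, and finitely many submanifolds $W_j\subset J^{k_j}_n(X)^{r_j}$. There exist connected $n$-dimensional projective manifolds $Z_\nu$ with ample canonical bundle, algebraic morphisms $F_\nu:Z_\nu\to X$, and open holomorphic embeddings $\iota_\nu:M_0\to Z_\nu$ such that:*

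(i) *the maps $F_\nu\circ\iota_\nu$ converge uniformly to $f$ on $M_0$ and have the same $m$-jets as $f$ on $I$;*

(ii) *the restriction of $F_\nu$ to $Z_\nu\setminus\iota_\nu(I)$ is transverse to every $W_j$.*

The point of (ii) is that it covers the whole projective manifold, including the part far from $\iota_\nu(M_0)$.

The proof lifts $f$, by means of its tangent planes, to a projective manifold $Y$ that is smooth over $X$. The normal bundle of the lift is the restriction of an algebraic vector bundle on all of $Y$. The lift is therefore cut out by a section of that bundle, and we approximate the section by general algebraic sections with poles on an ample divisor.

Several ingredients are borrowed. Controlling the normal bundle and then approximating the defining equations is the method of [DLS94, §5], which follows [Nh52] and [St84]. Projecting a general subvariety along a smooth morphism is familiar from the smoothing of cycles ([Hi68], [Kl69], [KV24, Proposition 2.1]). The transversality argument is Thom's, in the spirit of [Ma73]. The step that makes these methods apply to Problem 3.5 is Proposition 2.1.

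Our other main result concerns the hypotheses of the approximation theorem.

**Theorem 1.4.** *Let $f:\Omega\to X$ be a holomorphic map from a domain in a quasi-projective variety $S$ to an arbitrary algebraic variety $X$. Assume that*

(a) *$\Omega$ is Stein, or*

(b) *$S$ is an affine manifold, $\Omega$ being arbitrary.*

*Then on every domain $\Omega_0\Subset\Omega$ the map $f$ is a uniform limit of Nash algebraic maps $f_\nu:\Omega_0\to X$. If $A\subset S$ is a closed subscheme and $\alpha:A\to X$ is a morphism with $f|_{A\cap\Omega}=\alpha|_{A\cap\Omega}$, we can also arrange that $f_\nu|_{A\cap\Omega_0}=\alpha|_{A\cap\Omega_0}$.*

For instance, every holomorphic map from any domain of $\mathbb C^n$ to any algebraic variety can be approximated by Nash algebraic maps. We deduce Theorem 1.4 from Lempert's theorem for affine targets and Stout's algebraization theorem. In (b), neither the affineness nor the smoothness of $S$ can be dropped (Proposition 5.3).

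Section 5 also examines Theorem 1.1 when $f$ is already an embedding. Nonsingular approximation can then fail for every $n<N\le 2n-2$, and the bound in (iii) remains optimal when $2N\le3n$. For embeddings we do not settle the two values $N=2n-1$ and $N=2n$ (Problem 5.4).

## 2. Stein manifolds as zero sets over bundles of tangent planes

Theorems A and B always mean those of Cartan. We write $\mathcal N_g$ for the normal bundle of an immersion $g$.

We first recall a device of Jouanolou [Jo73]. The variety
$$P_b=\Big\{([y],[t])\in\mathbb P^b\times\mathbb P^b:\ \sum t_iy_i\ne0\Big\}$$
is affine. Every holomorphic map $u:M\to\mathbb P^b$ from a Stein manifold lifts to $P_b$ through the first projection. Indeed, the sections $y_i\circ u$ of $u^*\mathcal O(1)$ have no common zero. By Theorem B there are sections $t_i$ of $u^*\mathcal O(-1)$ with $\sum t_i\,(y_i\circ u)=1$.

**Proposition 2.1.** *Let $f:M\to X$ be as in Theorem 1.3. There exist a projective manifold $Y$, a smooth morphism $\pi:Y\to X$, an effective ample divisor $D\subset Y$, an algebraic vector bundle $E$ on $Y$ of rank $\dim Y-n>0$, and a proper holomorphic embedding $g:M\to U:=Y\setminus D$ such that*
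$$\pi\circ g=f\qquad\text{and}\qquad\mathcal N_g\simeq g^*E.$$

*Proof.* Choose a proper holomorphic embedding $e:M\to\mathbb C^a\subset\mathbb P^a$. Put $Y_1=X\times\mathbb P^a$ and $g_1=(f,e)$. Let $Y_2\to Y_1$ be the Grassmann bundle of $n$-planes in $T_{Y_1}$. The immersion $g_1$ lifts to the holomorphic map
$$g_2:M\to Y_2,\qquad g_2(x)=dg_1(T_{M,x}).$$

Embed $Y_2$ in some $\mathbb P^b$ and set $Y=Y_2\times\mathbb P^b$. By the device just recalled, $g_2$ lifts to a map $g:M\to Y$ that avoids the divisor $D_1=\{\sum t_iy_i=0\}$. Let $D_2$ be the pull-back to $Y$ of the hyperplane $\mathbb P^a\setminus\mathbb C^a$. Since $D_1$ is ample and $\mathcal O(D_2)$ is globally generated, $D=D_1+D_2$ is ample. The map $g$ takes values in $U=Y\setminus D$, and its composition with the projection $U\to\mathbb C^a$ is $e$. Hence $g$ is a proper embedding into $U$.

The projections $Y\to Y_1$ and $\pi:Y\to X$ are smooth. Let $Q$ be the pull-back to $Y$ of the universal quotient bundle of $Y_2$. By the definition of $g_2$ we have $g^*Q=\mathcal N_{g_1}$. As $g_1$ is an immersion and $Y\to Y_1$ is a submersion, there is an exact sequence
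$$0\longrightarrow g^*T_{Y/Y_1}\longrightarrow\mathcal N_g\longrightarrow\mathcal N_{g_1}\longrightarrow0 .$$
It splits because $M$ is Stein. We take $E=T_{Y/Y_1}\oplus Q$. ∎

**Lemma 2.2.** *With the above notation, let $M_0$, $I$, $m$ be as in Theorem 1.3 and put $\Sigma=g(I)$.*

(i) *There is a holomorphic section $s$ of $E|_U$ that vanishes on $g(M)$ and is transverse to the zero section along $g(M)$.*

(ii) *There are algebraic sections $s_\nu$ of $E|_U$ that converge locally uniformly to $s$ and have the same $m$-jets as $s$ on $\Sigma$.*

(iii) *For any sequence as in* (ii) *and all large $\nu$, there are holomorphic embeddings $\iota_\nu:M_0\to U$ with $s_\nu\circ\iota_\nu=0$. They converge uniformly to $g$ and have the same $m$-jets as $g$ on $I$.*

*Proof.* (i) Let $\mathcal I$ be the ideal sheaf of $g(M)$ in the affine manifold $U$. An isomorphism $\mathcal N_g\to g^*E$ is a section of $(\mathcal I/\mathcal I^2)\otimes E$. Since $H^1(U,\mathcal I^2\otimes E)=0$, it lifts to a section $s$ of $\mathcal I\otimes E$.

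(ii) Choose algebraic sections $\sigma_i$ generating $E|_U$. By Theorem B we can write $s=\sum a_i\sigma_i$ with $a_i$ holomorphic on $U$. Approximate the $a_i$ by regular functions. Then correct their $m$-jets on $\Sigma$, using a fixed linear right inverse of the map that sends a regular function to these jets. The corrections tend to $0$.

(iii) By [DLS94, Lemma 2.1] there is a biholomorphism $\psi$ from a neighbourhood of the zero section of $\mathcal N_g$ onto a neighbourhood of $g(M)$, with $\psi(x,0)=g(x)$. In local trivializations, $\xi\mapsto s(\psi(x,\xi))$ vanishes at $\xi=0$ and has invertible derivative there.

Fix Hermitian metrics and apply the implicit function theorem on finitely many charts covering $\overline{M_0}$. We obtain $\delta,C>0$ such that, for large $\nu$ and for $x$ near $\overline{M_0}$, the equation $s_\nu(\psi(x,\xi))=0$ has exactly one solution $\xi_\nu(x)$ with $|\xi|<\delta$, and
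$$|\xi_\nu(x)|\le C\,|s_\nu(g(x))| .$$
By uniqueness, $\xi_\nu$ is a holomorphic section of $\mathcal N_g$ near $\overline{M_0}$. Since $s\circ g=0$, the right side tends to $0$ uniformly, and it is $O(|x-t|^{m+1})$ at each $t\in I$. Put $\iota_\nu(x)=\psi(x,\xi_\nu(x))$. ∎

We shall also use the following consequence of the inverse function theorem. As above, local solutions patch together by uniqueness.

**Lemma 2.3.** *Let $G_0\Subset G_1$ be open sets in a complex manifold $S$, and let $q_\nu:G_1\to S$ be holomorphic maps converging locally uniformly to the inclusion. For large $\nu$ there are holomorphic maps $\tau_\nu:G_0\to G_1$, converging uniformly to the inclusion, with $q_\nu\circ\tau_\nu=\mathrm{Id}$. If the $q_\nu$ have the $m$-jet of the identity on a finite subset of $G_0$, so do the $\tau_\nu$.*

## 3. Transversality and nonsingular approximations

In this section we prove Theorems 1.3 and 1.1. A space of sections *separates $k$-jets at $r$ points* of a set if it maps onto the product of the spaces of $k$-jets of sections at any $r$ distinct points of that set.

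**Lemma 3.1.** *Let $\pi:Y\to X$ be a smooth morphism of projective manifolds, $E$ a vector bundle on $Y$ of rank $\dim Y-n$, and $\Sigma\subset Y$ a finite set. Let $V\subset H^0(Y,E)$ be an affine subspace that separates $k$-jets at $r$ points of $Y\setminus\Sigma$, and let $W\subset J^k_n(X)^r$ be a submanifold. Then almost every $s\in V$ is transverse to the zero section on $Y\setminus\Sigma$, and the restriction of $\pi$ to $s^{-1}(0)\setminus\Sigma$ is transverse to $W$.*

*Proof.* The first assertion is Bertini's theorem. Let $P\subset J^k_n(Y)^r$ be the open set of $r$-tuples of jets of immersions whose centres are distinct and lie outside $\Sigma$. Put
$$\Gamma=\{(s,\varphi)\in V\times P:\ \text{the $k$-jet of }s\circ\varphi_i\text{ vanishes for }1\le i\le r\}.$$
Since $\varphi_i$ is an immersion, every $k$-jet of a section of $\varphi_i^*E$ comes from a $k$-jet of a section of $E$. For fixed $\varphi$, the equations of $\Gamma$ are thus given by a surjective affine map defined on $V$. Hence $\Gamma$ is a manifold and $\Gamma\to P$ is a submersion.

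Locally $\pi$ is a linear projection, so $P\to J^k_n(X)^r$ is a submersion too. Let $\Phi:\Gamma\to J^k_n(X)^r$ be the composite. Then $\Gamma_W=\Phi^{-1}(W)$ is a manifold.

By Sard's theorem, almost every $s$ is a regular value of both $\Gamma\to V$ and $\Gamma_W\to V$. Let $\Gamma_s$ be the fibre of $\Gamma$ over such an $s$. At each point of $\Gamma_s\cap\Gamma_W$ we have $T_\Gamma=T_{\Gamma_s}+T_{\Gamma_W}$. Applying $d\Phi$, we see that $\Phi|_{\Gamma_s}$ is transverse to $W$. Finally, when $s$ is transverse to the zero section on $Y\setminus\Sigma$, the fibre $\Gamma_s$ is exactly the manifold of $r$-tuples of $k$-frames of $s^{-1}(0)\setminus\Sigma$ with distinct centres. ∎

*Proof of Theorem 1.3.* Take $Y,\pi,D,E,g$ from Proposition 2.1 and $\Sigma,s,s_\nu$ from Lemma 2.2. Let $k$ and $r$ be positive integers bounding all the $k_j$ and $r_j$. Let $\mathcal J\subset\mathcal O_Y$ be the ideal of functions whose $m$-jets vanish on $\Sigma$.

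For all large $\ell$, the space $H^0(Y,\mathcal J\otimes E(\ell D))$ separates $k$-jets at $r$ points of $Y\setminus\Sigma$. To see this, fix $\ell_0$ such that $\mathcal O(\ell_0D)$ separates $k$-jets at $r$ points of $Y$; a high power of a very ample bundle does so. Then multiply its sections by those of $\mathcal J\otimes E((\ell-\ell_0)D)$, a sheaf that is globally generated for large $\ell$.

For each $\nu$ choose such an $\ell$, so large that $s_\nu$ extends to a section of $E(\ell D)$ and $K_Y\otimes\det(E(\ell D))$ is ample. Apply Lemma 3.1, for each $W_j$, to the bundle $E(\ell D)$ and the affine space
$$V=s_\nu+H^0(Y,\mathcal J\otimes E(\ell D)).$$
We replace $s_\nu$ by an element of $V$ that satisfies all the conclusions of that lemma. It can be chosen arbitrarily close to $s_\nu$, so we may assume that the new sequence still satisfies Lemma 2.2(ii).

At the points of $\Sigma$ the section $s_\nu$ has the $1$-jet of $s$. It is therefore transverse to the zero section on all of $Y$. Its zero set is an $n$-dimensional projective manifold, whose canonical bundle is ample by adjunction.

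Let $\iota_\nu$ be given by Lemma 2.2(iii), let $Z_\nu$ be the component of the zero set containing $\iota_\nu(M_0)$, and put $F_\nu=\pi|_{Z_\nu}$. The embedding $\iota_\nu:M_0\to Z_\nu$ is open because the dimensions agree. Since $\pi\circ g=f$ and $\iota_\nu(I)=\Sigma$, properties (i) and (ii) follow. ∎

We now choose the transversality conditions needed for Theorem 1.1. Let $B$ be a projective manifold of dimension $d>n$ and let $B_0\subset B$ be finite. Denote by $\mathcal W(B,B_0)$ the family consisting of the following submanifolds:

- the sets of jets of rank $n-j$ in $J^1_n(B)$, for $1\le j\le n$, of codimension $j(d-n+j)\ge d-n+1$;
- the set of jets in $J^1_n(B)$ with centre in $B_0$, of codimension $d$;
- the set of pairs in $J^1_n(B)^2$ with a common centre, of codimension $d$;
- the set of triples in $J^1_n(B)^3$ with a common centre, of codimension $2d$.

**Lemma 3.2.** *Let $G:Z\to B$ be a morphism from a connected $n$-dimensional projective manifold, and let $\Sigma\subset Z$ be finite. Suppose that $G$ is injective on $\Sigma$, that $dG$ is injective at the points of $\Sigma$, and that $G|_{Z\setminus\Sigma}$ is transverse to every member of $\mathcal W(B,G(\Sigma))$. Then $\dim G(Z)=n$ and $\dim\operatorname{Sing}G(Z)\le2n-d$. If $d\ge2n+1$, then $G$ is an embedding. If $d=2n$, then $G$ is an immersion whose only multiple points are finitely many transverse double points.*

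*Proof.* All the conditions are invariant under changes of frames. Each of them therefore defines a locus of points, pairs or triples of distinct points of $Z\setminus\Sigma$ that is empty or has the stated codimension.

Since $d>n$, no point outside $\Sigma$ is sent into $G(\Sigma)$. Thus no point of $\Sigma$ is ramified or shares its image with another point. The ramification locus has dimension at most $2n-d-1$. The pairs of distinct points with equal images form an algebraic set of dimension at most $2n-d$, and at each such pair the images of the two tangent spaces span $T_B$. There are no triple points when $3n<2d$. This proves the last two assertions.

In general, the points of $Z$ that are ramified or share their image with another point form a constructible set of dimension at most $2n-d<n$. As $G$ is proper, $G(Z)$ is a manifold of dimension $n$ near the image of any other point. ∎

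*Proof of Theorem 1.1.* Let $\overline S$ be a smooth projective completion of $S$, and choose a domain $\Omega_1$ with $\Omega_0\Subset\Omega_1\Subset\Omega$. We apply Theorem 1.3, with $M_0=\Omega_1$, to
$$f'=(\mathrm{Id},f):\Omega\to X'=\overline S\times X .$$
As conditions we take $\mathcal W(X',f'(I))$, together with the inverse images of the members of $\mathcal W(X,f(I))$ under the submersions $J^1_n(X')^r\to J^1_n(X)^r$.

Write $F_\nu=(p_\nu,G_\nu)$. Both $F_\nu$ and $G_\nu$ satisfy the hypotheses of Lemma 3.2 with $\Sigma=\iota_\nu(I)$. Since $\dim X'\ge2n+1$, the morphism $F_\nu$ is an embedding.

The maps $p_\nu\circ\iota_\nu$ converge to the inclusion of $\Omega_1$ and have its $m$-jets on $I$. Let $\tau_\nu:\Omega_0\to\Omega_1$ be their inverses from Lemma 2.3, and set
$$f_\nu=G_\nu\circ\iota_\nu\circ\tau_\nu,\qquad A_\nu=G_\nu(Z_\nu).$$
Then $f_\nu\to f$ uniformly, with equal $m$-jets on $I$. The map $\iota_\nu\circ\tau_\nu$ is a section of $p_\nu$, hence an open embedding of $\Omega_0$ in $Z_\nu$. The graph of $f_\nu$ is therefore an open subset of the $n$-dimensional projective manifold $F_\nu(Z_\nu)$. Thus $f_\nu$ is Nash algebraic, and the closure of its graph is nonsingular. The remaining assertions are Lemma 3.2 applied to $G_\nu$. ∎

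## 4. Nash algebraic approximation without convexity

The proof of Theorem 1.4 uses four published results.

- Stout ([St84]; see [DLS94, Theorem 1.6]): a relatively compact Runge domain in a Stein manifold is biholomorphic to a Runge domain in an affine manifold.
- Lempert ([Le95]; see [BP14, Theorem 1.1]): a holomorphic map from a Runge domain in an affine manifold to an affine algebraic set is a uniform limit of Nash algebraic maps into that set on every relatively compact subdomain.
- Siu [Siu76]: a Stein closed analytic subset of a complex space has a Stein neighbourhood.
- Kajiwara and Sakai [KS67]: the envelope of meromorphy of a domain in a Stein manifold $S$, with respect to a family of meromorphic functions, is a Stein manifold, unramified over $S$.

The first two combine into the following lemma. The use of multipliers in its proof, and the inversion of an approximate identity in Step 3 below, follow the reduction in [Le95, p. 339] and [BP14, §4.1].

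**Lemma 4.1.** *Let $H:M\to Y$ be a holomorphic map from a connected Stein manifold to an affine algebraic set, and let $K\subset M$ be compact. Consider finitely many pairs $(\mathfrak c,\mathfrak r)$ of ideals of $\mathbb C[Y]$ such that, at every point of $K$,*
$$H^*\mathfrak r\cdot\mathcal O_M\subset H^*\mathfrak c\cdot\mathcal O_M. \tag{4.1}$$
*Then some domain $M_1\supset K$ in $M$ can be identified with a domain in an affine manifold, in such a way that $H|_{M_1}$ is a uniform limit of Nash algebraic maps $H_\nu:M_1\to Y$ that also satisfy (4.1) at every point of $K$.*

*Proof.* For each pair choose generators $c_\kappa$ of $\mathfrak c$ and $r_\mu$ of $\mathfrak r$. The germs $e$ such that every $e\cdot(r_\mu\circ H)$ belongs to $H^*\mathfrak c\cdot\mathcal O_M$ form a coherent ideal sheaf on $M$. It is the unit ideal along $K$. By Theorem A it has finitely many global sections $e_\lambda$ without common zero on $K$. By Theorem B there are holomorphic functions $b_{\lambda\mu\kappa}$ on $M$ with
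$$e_\lambda\cdot(r_\mu\circ H)=\sum_\kappa b_{\lambda\mu\kappa}\cdot(c_\kappa\circ H). \tag{4.2}$$
These equations, taken for all pairs, say that $(H,e,b)$ maps $M$ into a certain affine algebraic set.

Choose domains $K\subset M_1\Subset M_2\Subset M$ with $M_2$ Runge in $M$. By Stout's theorem, $M_2$ is a Runge domain in an affine manifold. By Lempert's theorem, $(H,e,b)$ is a uniform limit on $M_1$ of Nash algebraic solutions $(H_\nu,e_\nu,b_\nu)$ of (4.2). For large $\nu$ and for each pair, the functions $e_{\lambda,\nu}$ have no common zero on $K$. This gives (4.1) for $H_\nu$. ∎

*Proof of Theorem 1.4.* We allow $A$ to be empty.

**Step 1: a Stein manifold over the source.** Cover $f(\Omega)$ by finitely many affine open sets $X_i\subset X$, each of which meets $f(\Omega)$. Embed $X_i$ as a closed subvariety of an affine space with coordinates $(u_{ij})_j$. Let $B_i$ be the union of the analytic irreducible components of $\Omega$ whose images miss $X_i$. In case (b), $B_i$ is empty.

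On any other component, $u_{ij}\circ f$ is defined on a dense open set and is meromorphic. Indeed, let $x$ be a point of this component, with $f(x)\in X_k$. Choose $\beta\in\mathbb C[X_k]$ vanishing on $X_k\setminus X_i$ such that $\beta\circ f$ vanishes identically on none of the finitely many branches of the component at $x$. The product of $u_{ij}$ by a power of $\beta$ is then regular on $X_k$. Let $v_{ij}$ be the meromorphic function on $\Omega$ that equals $u_{ij}\circ f$ on these components and $0$ on $B_i$.

We next define a quasi-projective manifold $S_0$ containing $S$ as a closed subvariety, a connected Stein manifold $M$, and a local biholomorphism $q:M\to S_0$.

- In case (a), embed $S$ as a closed subvariety of a Zariski open set $S_0$ of a projective space. By Siu's theorem there is a Stein domain $M\subset S_0$ with $M\cap S=\Omega$. Let $q$ be the inclusion.
- In case (b), put $S_0=S$ and let $q:M\to S$ be the envelope of meromorphy of $\Omega$ with respect to the $v_{ij}$. It is Stein by the theorem of Kajiwara and Sakai.

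In both cases $\Omega$ is an open subset of the Stein space $M'=q^{-1}(S)$, the map $q|_\Omega$ is the inclusion, and the $v_{ij}$ are meromorphic on $M'$.

**Step 2: factoring $f$ through an affine set.** Let $\mathcal J_i\subset\mathcal O_{M'}$ be the coherent ideal of germs $g$ that vanish on $B_i$ and make every $gv_{ij}$ holomorphic. It is the unit ideal on $f^{-1}(X_i)$. By Theorem A there are finitely many sections $g_l\in H^0(M',\mathcal J_{i(l)})$ without common zero on $\overline{\Omega_0}$. Consider the holomorphic map
$$h=(g_l,\ g_lv_{i(l)j})_{l,j}:M'\to\mathbb C^p,$$
and denote the corresponding coordinates of $\mathbb C^p$ by $w_l,w_{lj}$. Let $V$ be the Zariski closure of $h(\Omega)$. Put
$$V_l=V\cap\{w_l\ne0\},\qquad V^\circ=\bigcup_l V_l,\qquad \varphi_l=(w_{lj}/w_l)_j\ \text{ on }V_l .$$

Suppose that $x\in\Omega$ and $g_l(x)\ne0$, and write $i=i(l)$. Then $x\notin B_i$, and $\varphi_l\circ h=(v_{ij})_j$ is holomorphic near $x$. On a dense subset of a neighbourhood of $x$, this map takes values in $X_i$ and equals $f$. Since $X_i$ is closed in its affine space and $X$ is Hausdorff, the same holds on the whole neighbourhood.

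Now $h(\Omega)$ is Zariski dense in $V$. Hence $\varphi_l$ maps $V_l$ into $X_{i(l)}$ and, $X$ being separated, the $\varphi_l$ agree on overlaps. They define a morphism $\varphi:V^\circ\to X$ with
$$\varphi\circ h=f\quad\text{on }\Omega\cap h^{-1}(V^\circ)\supset\overline{\Omega_0}. \tag{4.3}$$
By Theorem B we extend $h$ to a holomorphic map $M\to\mathbb C^p$.

**Step 3: the approximation.** Let $\overline{S_0}$ be the closure of $S_0$ in some $\mathbb P^b$. Let $\varpi:P\to\overline{S_0}$ be the restriction over $\overline{S_0}$ of the projection $P_b\to\mathbb P^b$ of Section 2. Then $P$ is affine, and $q$ lifts to a holomorphic map $\widetilde q:M\to P$. Put
$$H=(\widetilde q,h):M\to Y=P\times\mathbb C^p .$$

Let $Y^\circ\subset Y$ be the Zariski open set where $\varpi\in S_0$ and the $w_l$ are not all zero. Consider the following closed subschemes of $Y^\circ$:
$$C_1=Y^\circ\cap(\varpi^{-1}(S)\times\mathbb C^p),\qquad R_1=\varpi^{-1}(S)\times V^\circ,$$
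$$C_2=Y^\circ\cap(\varpi^{-1}(A)\times\mathbb C^p),\qquad R_2=\{(y,w)\in\varpi^{-1}(A)\times V^\circ:\ \alpha(\varpi(y))=\varphi(w)\}.$$
Choose ideals $\mathfrak c_a,\mathfrak r_a\subset\mathbb C[Y]$, $a=1,2$, that define them on $Y^\circ$.

Near $\overline{\Omega_0}$ we identify $M$ with $S_0$ by means of $q$. There $H$ takes values in $Y^\circ$, and the complex subspaces $H^{-1}(C_1)$ and $H^{-1}(C_2)$ are $S$ and $A$. By (4.3) and the hypothesis on $\alpha$, the map $H$ sends these subspaces into $R_1$ and $R_2$ respectively. Thus (4.1) holds for both pairs $(\mathfrak c_a,\mathfrak r_a)$ on a small compact neighbourhood $K$ of $\overline{\Omega_0}$ in $M$.

Let $H_\nu=(\widetilde q_\nu,h_\nu)$ be given by Lemma 4.1. For large $\nu$ we have $H_\nu(K)\subset Y^\circ$. Fix a neighbourhood $G_0$ of $\overline{\Omega_0}$ in $S_0$ that is relatively compact in the interior of $K$. Lemma 2.3 gives maps $\tau_\nu:G_0\to K$, tending to the inclusion, with $\varpi\circ\widetilde q_\nu\circ\tau_\nu=\mathrm{Id}$.

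The graph of $h'_\nu=h_\nu\circ\tau_\nu$ lies in the image of the Nash algebraic map $(\varpi\circ\widetilde q_\nu,h_\nu)$. It is therefore contained in an algebraic set of dimension $\dim S_0$, so $h'_\nu$ is Nash algebraic on $G_0$. Also $h'_\nu\to h$ uniformly.

The inverse images of $C_1$ and $C_2$ under $H_\nu\circ\tau_\nu$ are exactly $S\cap G_0$ and $A\cap G_0$. By (4.1) they are mapped into $R_1$ and $R_2$. This means that $h'_\nu(S\cap G_0)\subset V^\circ$ and that $\varphi\circ h'_\nu=\alpha$ on $A\cap G_0$. In view of (4.3), the maps $f_\nu=\varphi\circ h'_\nu|_{\Omega_0}$ have all the required properties. ∎

## 5. Sharpness of the bounds and of the hypotheses

We regard $\mathbb C^N$ as an open subset of $\mathbb P^N$. Let $f:\Omega\to\mathbb C^N$ be a holomorphic map from an $n$-dimensional manifold. We say that $f$ *forces singularities of dimension $d\geq0$* if there is a domain $\Omega_0\Subset\Omega$ with the following property. For every holomorphic map $f'$ that is uniformly close enough to $f$ on $\Omega_0$, every $n$-dimensional subvariety $A\subset\mathbb P^N$ containing $f'(\Omega_0)$ has $\dim\operatorname{Sing}A\ge d$.

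**Proposition 5.1.** *If $n<N\le2n$, some polynomial map $\mathbb C^n\to\mathbb C^N$ forces singularities of dimension $2n-N$.*

*Proof.* By interpolation, choose $f$ to be immersive at two distinct points that have the same image, with the two tangent planes spanning $\mathbb C^N$. The image of any nearby map contains two smooth branches that meet transversally along a manifold of dimension $2n-N$. The variety $A$ is singular along this manifold. ∎

**Proposition 5.2.** *Let $n<N$. There is an embedding into $\mathbb C^N$ of a Runge domain in an $n$-dimensional affine manifold that forces singularities of dimension*

(i) *$2n-N-2$, if $N\le2n-2$;*

(ii) *$2n-N$, if $2N\le3n$.*

*Proof.* Let $Q$ be the complement of the conic $z_0^2+z_1^2+z_2^2=0$ in $\mathbb P^2$. The functions $z_iz_j/(z_0^2+z_1^2+z_2^2)$ embed $Q$ as an affine surface in $\mathbb C^6$ and send $\mathbb{RP}^2$ into $\mathbb R^6$. Hence $\mathbb{RP}^2$ is polynomially convex and has a basis of Runge neighbourhoods in $Q$.

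The secants of $\mathbb{RP}^2$, and the complex tangent lines of $Q$ along $\mathbb{RP}^2$, give two families of complex lines in $\mathbb C^6$, each of real dimension $4$. Killing a given line is a condition of real codimension $6$ on a linear map $\mathbb C^6\to\mathbb C^3$. A general linear map therefore restricts to an embedding $g:Q_0\to\mathbb C^3$ of a connected Runge neighbourhood $Q_0$ of $\mathbb{RP}^2$.

Along $\mathbb{RP}^2$, the bundle $T_Q$ is the complexification of the real tangent bundle. So $c_1(T_Q)$ and $c_1(\mathcal N_g)$ both reduce modulo $2$ to the nonzero class $w_1^2\in H^2(\mathbb{RP}^2,\mathbb Z/2)$.

(ii) Put $c=N-n$, so that $2c\le n$, and consider
$$f=g\times\dots\times g\times\mathrm{Id}:Q_0^c\times\mathbb C^{n-2c}\to\mathbb C^N .$$
Let $\Omega_1\Subset\Omega_0$ be relatively compact domains containing $K=(\mathbb{RP}^2)^c\times\{0\}$. A map $f'$ close to $f$ on $\Omega_0$ embeds $\Omega_1$ in $\mathbb C^N$. Its normal bundle has the same Chern classes as that of $f$. By the Künneth formula, $c_c(\mathcal N_{f'})|_K\ne0$.

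If $A$ coincided with $f'(\Omega_1)$ near each point of $f'(\Omega_1)$, this class would be the restriction of $[A]\in H^{2c}(\mathbb P^N,\mathbb Z)$. That is impossible, because $[A]$ vanishes on $\mathbb C^N$. Hence another local branch of $A$ meets $f'(\Omega_1)$. The intersection has dimension at least $2n-N$ and lies in $\operatorname{Sing}A$.

(i) Take $f=g\times\mathrm{Id}:Q_0\times\mathbb C^{n-2}\to\mathbb C^{n+1}\subset\mathbb C^N$. Choose $\Omega_1\Subset\Omega_0$ containing $\mathbb{RP}^2\times\{0\}$, and let $f'$ be close to $f$ as before. Let $U$ be the regular part of the normalization of $A$. The embedding $f'|_{\Omega_1}$ parametrizes a smooth branch of $A$, so it lifts to an open embedding $\Omega_1\to U$.

Put $d=2n-N-2$ and suppose that $\dim\operatorname{Sing}A<d$, where $\dim\emptyset=-1$. A general linear subspace $L\subset\mathbb P^N$ of codimension $d$ cuts $A$ in a projective manifold $B$ that misses $\operatorname{Sing}A$. We may regard $B$ as a submanifold of $U$. We have
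$$\dim B=N-n+2\ge3,\qquad 2\dim B-\dim L=2 .$$

The Barth–Larsen theorem ([Ba70], [La73]) says that $H^i(L,\mathbb Z)\to H^i(B,\mathbb Z)$ is bijective for $i\le 2\dim B-\dim L$. Thus $H^2(B,\mathbb Z)$ is generated by the hyperplane class. Since $U$ is a connected algebraic manifold and $U\to\mathbb P^N$ has finite fibres, the Lefschetz theorem of [GM88, Part II, §1.2] shows that the pair $(U,B)$ is $(\dim B)$-connected. In particular, $H^2(U,\mathbb Z)\to H^2(B,\mathbb Z)$ is injective.

It follows that $c_1(T_U)$ is a multiple of the hyperplane class. That class vanishes on $\Omega_1$, because $f'(\Omega_1)\subset\mathbb C^N$. But $c_1(T_{\Omega_1})$ is nonzero on $\mathbb{RP}^2\times\{0\}$, a contradiction. ∎

We turn to the hypotheses of Theorem 1.4. The example below rests on Cousin's observation [Co10] that a quotient of $\mathbb C^2$ by three periods may carry no nonconstant holomorphic functions.

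**Proposition 5.3.** *The conclusion of Theorem 1.4 fails for a map into an elliptic curve from a domain in an abelian surface. It also fails for such a map from a domain in the regular part of an affine threefold with one singular point.*

*Proof.* Let $S=\mathbb C^2/\Lambda$ be an abelian surface containing no elliptic curve, and let $\lambda_1,\dots,\lambda_4$ be a basis of $\Lambda$. The real span $\Pi$ of $\lambda_1,\lambda_2,\lambda_3$ contains a unique complex line $\ell$, and we may assume that $\lambda_1\notin\ell$. Let $\Theta$, $\Omega_0$ and $\Omega$ be the images in $S$ of
$$\Pi,\qquad \Pi+(-\tfrac14,\tfrac14)\lambda_4,\qquad \Pi+(-\tfrac12,\tfrac12)\lambda_4 .$$
Since $\mathbb C\lambda_1\cap\Pi=\mathbb R\lambda_1$, the images of $\lambda_2$ and $\lambda_3$ form a basis of a lattice in $\mathbb C^2/\mathbb C\lambda_1$. Let $X$ be the quotient elliptic curve, and let $f:\Omega\to X$ be induced by the linear projection.

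The translates of $\ell$ foliate the real $3$-torus $\Theta$. The leaves are dense, since otherwise they would be elliptic curves. By the maximum principle, a holomorphic function on $\Omega_0$ is constant on the leaf through a point where its modulus is largest on $\Theta$. It is then constant on the real hypersurface $\Theta$, hence on $\Omega_0$.

If $f'$ is holomorphic and uniformly close to $f$ on $\Omega_0$, then $f'-f$ lifts to a small holomorphic function. Hence $f'$ is a translate of $f$. No translate of $f$ is Nash algebraic. Otherwise its fibres, which are pieces of translates of $\mathbb C\lambda_1$, would lie in algebraic curves, and the Zariski closure of the image of $\mathbb C\lambda_1$ would be an elliptic curve in $S$. This proves the first assertion.

For the second, embed $S$ by a very ample line bundle $L$ and let $\widehat S$ be the affine cone. Its regular part is the complement of the zero section in $L^{-1}$. Let $\widehat f$ be the pull-back of $f$ to the part of this complement lying over $\Omega$. Let $\widehat\Omega_0$ be the set of vectors $v$ over $\Omega_0$ with $1<|v|<2$ in the Euclidean norm.

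If $f'$ is uniformly close to $\widehat f$ on $\widehat\Omega_0$, then $f'-\widehat f$ lifts to a holomorphic function. This function has a Laurent expansion along the fibres, with coefficients $s_k\in H^0(\Omega_0,L^k)$. For $k<0$, the function $\log|s_k|$ is strictly plurisubharmonic where it is finite. Restricting it to the leaves, we see that it cannot have a finite maximum on $\Theta$. Hence $s_k$ vanishes on $\Theta$, and so identically.

Therefore $f'$ extends holomorphically to the disc bundle $\{|v|<2\}$ in $L^{-1}|_{\Omega_0}$. On the zero section the extension is $f+s_0$, and $s_0$ is constant. If $f'$ were Nash algebraic, its extension would be so by the identity principle. The restriction $f+s_0$ would then be Nash algebraic too, and we have just excluded this. ∎

**Problem 5.4.** Suppose that the map $f$ in Theorem 1.1 is an embedding. Nonsingular $A_\nu$ exist when $N\ge2n+1$. By Proposition 5.2 they need not exist when $N\le2n-2$, or when $(n,N)=(2,3)$. Do they always exist when $N=2n$, or when $N=2n-1$ and $n\ge3$? Our construction does not decide this, because it does not remove the double points created outside $\iota_\nu(\Omega_1)$.
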